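\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The polar of the Gaussian zonoid is a zonoid:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ryabogin and Zvavitch showed that a Gaussian zonoid of revolution
$Z_n\subset\R^n$ has a zonoid as its polar and lies at Banach--Mazur
distance at least $1.09$ from the Euclidean ball, for all $n\ge2$. We give
a short proof. It rests on the observation that $Z_n$ is described by the
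inequality $\E|x|^p+t^2\le1$, where $p$ is a random exponent in $[1,2]$.
Implicit differentiation and Bernstein's theorem show that every body of
this form is the polar of a zonoid. We also recover the exact distance and
the non-Hilbertian space that embeds isometrically into $L_1$ together with
its dual.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{zonoid} is a convex body that can be approximated in the Hausdorff
metric by finite sums of segments. All bodies in this note are symmetric
about the origin. Such a body is a zonoid exactly when its polar is the unit
ball of a subspace of $L_1$. Zonoids whose polars are zonoids therefore
correspond to normed spaces that embed isometrically into $L_1$ together with
their duals.

Bolker conjectured that ellipsoids are the only examples in dimensions
$n\ge3$ \cite[Conjecture~6.8]{Bolker}. Schneider found smooth counterexamples
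near the Euclidean ball $B_2^n$ \cite{Schneider75}, and Lonke found nonsmooth
ones for $n=3,4$ \cite{Lonke97}. Whether the Banach--Mazur distance from such
bodies to $B_2^n$ must tend to $1$ as $n\to\infty$ was settled, in the
negative, by Ryabogin and Zvavitch \cite{RZ}.

Their example is a body introduced by Mathis \cite{Mathis} by means of a
construction of Vitale \cite{Vitale}. Let $\gamma,\gamma_1,\gamma_2,\dots$ be
independent $N(0,\pi/2)$ variables, so that $\E|\gamma|=1$, and put
$\Gamma=(\gamma_1,\dots,\gamma_{n-1})$. The body
$Z_n\subset\R^{n-1}\times\R$ has support function
\begin{equation}\label{eq:Z}
 h_{Z_n}(x,t)=\E\,|\ip{x}{\Gamma}+t|.
\end{equation}
We give a new proof of their main result, \cite[Theorem~1.1]{RZ}.

\begin{theorem}[Ryabogin--Zvavitch]\label{thm:main}
Let $n\ge2$. Then both $Z_n$ and $Z_n^\circ$ are zonoids, and
$d_{\BM}(Z_n,B_2^n)\ge1.09$.
\end{theorem}

The argument also yields \cite[Theorem~1.2]{RZ}, which answers a question of
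Grothendieck.

\begin{theorem}[Ryabogin--Zvavitch]\label{thm:infinite}
Some real Banach space $X$ is isomorphic to $\ell_2$, is not isometric to it,
and has the property that $X$ and $X^*$ are linearly isometric to subspaces
of $L_1[0,1]$.
\end{theorem}

The difficult assertion is that $Z_n^\circ$ is a zonoid. In \cite{RZ} its
support function is expressed through the inverse of
$\sqrt\pi e^{a^2}\erf(a)$. An auxiliary function is shown to be completely
monotone by proving the convergence of a nonlinear iteration. The calculus of
Bernstein functions transfers this property to a second derivative of the
support function, which is then integrated twice with the help of moment
estimates and limits at infinity.

We keep from \cite{RZ} the plan of writing $Z_n^\circ$ as a mixture of
Gaussian zonoids by means of Bernstein's theorem, but we need none of the
steps just listed. The new ingredient is the description
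\[
 Z_n=\{(x,t):\ \E|x|^p+t^2\le1\},\qquad 1\le p\le2,
\]
with a random exponent $p$. It comes from the classical computation of the
Gaussian measure of a square in polar coordinates. Complete monotonicity then
reduces to the two inequalities $p-1\ge0$ and $2-p\ge0$. For the distance, one
application of the parallelogram law replaces the averaging of ellipsoids and
the optimization in \cite[Section~5]{RZ}.

Section~\ref{sec:prelim} lists the classical facts that we use.
Section~\ref{sec:body} derives the equation of $Z_n$, and
Section~\ref{sec:polar} deduces that $Z_n^\circ$ is a zonoid.
Section~\ref{sec:BM} computes the distance, and Section~\ref{sec:infinite}
proves Theorem~\ref{thm:infinite}. Two by-products are recorded in
Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex bodies and zonoids}

We write $|\cdot|$ for the Euclidean norm, $h_K(v)=\max_{y\in K}\ip vy$ for the
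support function of $K$, and $K^\circ=\{h_K\le1\}$ for its polar. Thus
$h_{K^\circ}$ is the norm with unit ball $K$. The distance $d_{\BM}(K,B_2^n)$ is
the infimum of those $\lambda$ for which
$\mathcal E\subset K\subset\lambda\mathcal E$ for some centered ellipsoid
$\mathcal E$.

If $h_K$ is differentiable at $v\ne0$, then $\nabla h_K(v)\in\partial K$
\cite[Corollary~1.7.3]{Schneider14}. If $h_K(v)=\E|\ip vV|$ for an integrable
random vector $V$, then $K$ is a zonoid; see \cite{Vitale} or
\cite[Section~3.5]{Schneider14}. In particular, $Z_n$ is a zonoid. It has
nonempty interior because \eqref{eq:Z} is positive for $(x,t)\neq0$.

\subsection{Complete monotonicity}

A continuous function $w$ on $[0,\infty)$ is \emph{completely monotone} if it
is smooth on $(0,\infty)$ and $(-1)^kw^{(k)}\ge0$ there for all $k\ge0$. The
only fact about such functions that we use is Bernstein's theorem
\cite[Theorem~1.4]{SSV}: if $w$ is completely monotone and $w(0)=1$, then
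$w(u)=\E e^{-uS}$ for some random variable $S$ with values in $[0,\infty)$.

\section{The Gaussian zonoid and its equation}\label{sec:body}

\subsection{The boundary of \texorpdfstring{$Z_n$}{Zn}}

Put $\varphi(s)=\E|\gamma+s|$. This function is even, $\varphi(0)=1$, and
$\varphi(s)\ge|s|$. Since $\ip x\Gamma$ is distributed as $|x|\gamma$,
\begin{equation}\label{eq:profile}
 h_{Z_n}(x,t)=|x|\,\varphi(t/|x|),\qquad x\ne0.
\end{equation}
The density of $\gamma$ is $\pi^{-1}e^{-v^2/\pi}$. Hence, with
$\erf(a)=\pi^{-1/2}\int_{-a}^ae^{-v^2}\dd v$,
\begin{equation}\label{eq:phi}
 \varphi'(s)=\E\sgn(\gamma+s)=\erf(s/\sqrt\pi),\qquad
 \varphi(s)-s\varphi'(s)=\E[\gamma\sgn(\gamma+s)]=e^{-s^2/\pi}.
\end{equation}
As in \cite[Section~3.3]{RZ}, it follows that for every unit vector
$\theta\in\R^{n-1}$ and every $a\in\R$,
\begin{equation}\label{eq:boundary}
 \nabla h_{Z_n}(\theta,\sqrt\pi a)
 =\bigl(e^{-a^2}\theta,\ \erf(a)\bigr)\in\partial Z_n.
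\end{equation}

\subsection{Eliminating the parameter}

\begin{lemma}\label{lem:equation}
Let $p=1/\cos^2\alpha$, where $\alpha$ is uniformly distributed on
$[0,\pi/4]$. Then $1\le p\le2$ and
\begin{equation}\label{eq:equation}
 Z_n=\{(x,t):\ \E|x|^p+t^2\le1\}.
\end{equation}
\end{lemma}

\begin{proof}
Cut the square $[-|a|,|a|]^2$ into eight congruent triangles along its axes of
symmetry. Polar coordinates give the classical identity
(cf.\ \cite[7.4.12]{AS})
\[
 \erf(a)^2
 =\frac8\pi\int_0^{\pi/4}\!\!\int_0^{|a|/\cos\alpha}e^{-r^2}r\dd r\dd\alpha
 =1-\E\,e^{-a^2p}.
\]
Let $K$ be the convex body on the right of \eqref{eq:equation}. By this
identity, the boundary points of $K$ with $x\ne0$ are exactly the points
\eqref{eq:boundary}. Taking closures, we get $\partial K\subset\partial Z_n$.
Each ray from the origin meets each of these boundaries exactly once, so
$K=Z_n$.
\end{proof}

\section{The polar is a zonoid}\label{sec:polar}

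We represent $h_{Z_n^\circ}$ by multiplying $t$ in \eqref{eq:Z} by an
independent random factor. The first lemma says when this is possible, and
the second checks its hypothesis using \eqref{eq:equation}.

\subsection{A criterion for Gaussian mixtures}

The following is a first-order variant of \cite[Lemma~4.1]{RZ}. The underlying
link between complete monotonicity and Gaussian mixtures is classical
\cite{Schoenberg,AM}. Embeddings of rotationally symmetric norms into $L_1$
are also the subject of a recent preprint of Lonke \cite{Lonke26}. We have
seen only part of that preprint, and we claim no priority for the criterion.

\begin{lemma}\label{lem:criterion}
Let $\psi\in C^1[0,\infty)$ satisfy $\psi(0)=1$, $\psi'(0)=0$ and
\begin{equation}\label{eq:w}
 \psi(s)-s\psi'(s)=w(s^2),
\end{equation}
where $w$ is completely monotone. Then there is an integrable random variable
$T\ge0$ such that $\psi(s)=\E\,\varphi(Ts)$ for all $s\ge0$.
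\end{lemma}

\begin{proof}
By Bernstein's theorem, $w(u)=\E e^{-T^2u/\pi}$ for some $T\ge0$. The function
$(\psi(s)-1)/s$ tends to $0$ as $s\downarrow0$, and its derivative is
$(1-w(s^2))/s^2$. Likewise, by \eqref{eq:phi}, $(\varphi(Ts)-1)/s$ tends to $0$
and has derivative $(1-e^{-T^2s^2/\pi})/s^2\ge0$. Tonelli's theorem gives
\[
 \frac{\psi(s)-1}{s}
 =\E\int_0^s\frac{1-e^{-T^2v^2/\pi}}{v^2}\dd v
 =\E\,\frac{\varphi(Ts)-1}{s},\qquad s>0.
\]
Finally, $\E T\le\E\varphi(T)=\psi(1)<\infty$.
\end{proof}

\subsection{Complete monotonicity by implicit differentiation}

\begin{lemma}\label{lem:CM}
The function $\psi(s)=h_{Z_n^\circ}(e_1,s)$ does not depend on $n$ and
satisfies the hypotheses of Lemma~\ref{lem:criterion}.
\end{lemma}

\begin{proof}
For $u\ge0$, let $\rho=\rho(u)$ be the unique positive number with
\begin{equation}\label{eq:rho}
 \E\rho^p+u\rho^2=1.
\end{equation}
Then $\rho(0)=1$, and $\rho$ is smooth on $[0,\infty)$ by the implicit function
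theorem. By Lemma~\ref{lem:equation}, the point $\rho(s^2)\,(e_1,s)$ lies on
$\partial Z_n$, so $\psi(s)=1/\rho(s^2)$. Thus $\psi$ is smooth and independent
of $n$, with $\psi(0)=1$ and $\psi'(0)=0$, and \eqref{eq:w} holds with
$w=1/\rho+2u\rho'/\rho^2$.

Define a positive function $R$ of $u$ by
\[
 \frac1R=\E[p\rho^p]+2u\rho^2=2-\E[(2-p)\rho^p],
\]
where the second equality uses \eqref{eq:rho}. Differentiating \eqref{eq:rho}
gives $-\rho'=R\rho^3$, and therefore
\[
 w=\frac{1-2u\rho^2R}{\rho}=R\;\E[p\rho^{p-1}].
\]
Let $\mathcal C$ consist of all finite sums of finite products of the functions
$R$ and $\E[A\rho^B]$, where $A$ and $B$ range over the bounded nonnegative
random variables. Every member of $\mathcal C$ is a nonnegative function of
$u$, and $w\in\mathcal C$ because $p\ge1$. From $-\rho'=R\rho^3$ we get
\[
 -\frac{\mathrm d}{\mathrm du}\E[A\rho^B]=R\;\E[AB\rho^{B+2}],
 \qquad
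 -\frac{\mathrm dR}{\mathrm du}=R^3\,\E[(2-p)p\rho^{p+2}].
\]
Both right-hand sides lie in $\mathcal C$, the second because $p\le2$. By the
product rule, $-\mathrm d/\mathrm du$ maps $\mathcal C$ into itself. Hence
$(-1)^kw^{(k)}$ belongs to $\mathcal C$, and so is nonnegative, for every
$k\ge0$.
\end{proof}

\begin{theorem}\label{thm:polar}
There is an integrable random variable $T\ge0$, independent of $(\gamma_j)$,
such that for every $n\ge2$
\begin{equation}\label{eq:polar}
 h_{Z_n^\circ}(x,t)=\E\,|\ip x\Gamma+Tt|.
\end{equation}
In particular, $Z_n^\circ$ is a zonoid.
\end{theorem}

\begin{proof}
Take $T$ from Lemmas~\ref{lem:criterion} and~\ref{lem:CM}, independent of
$(\gamma_j)$. For $x\ne0$, the symmetries of $Z_n$ and \eqref{eq:profile} give
\[
 h_{Z_n^\circ}(x,t)=|x|\,\psi(|t|/|x|)
 =\E\bigl[|x|\,\varphi(Tt/|x|)\bigr]=\E\,h_{Z_n}(x,Tt).
\]
This is \eqref{eq:polar}. It extends to $x=0$ by continuity.
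\end{proof}

\section{The exact Banach--Mazur distance}\label{sec:BM}

The next statement completes the proof of Theorem~\ref{thm:main}. The upper
bound for the distance is due to Mathis \cite{Mathis}, and the equality is
\cite[Theorem~5.3]{RZ}. Our lower bound is the standard parallelogram test.

\begin{theorem}\label{thm:BM}
Let $b=\inf_{s\ge0}\varphi(s)/\sqrt{1+s^2}$. For all $n\ge2$ we have
$bB_2^n\subset Z_n\subset B_2^n$ and
\[
 d_{\BM}(Z_n,B_2^n)=1/b>1.09.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:profile}, $b$ is the minimum of $h_{Z_n}$ on the unit sphere, so
$b>0$ and $bB_2^n\subset Z_n$. If $(x,t)\in Z_n$, then \eqref{eq:equation} gives
$|x|\le1$, and hence $|x|^2+t^2\le\E|x|^p+t^2\le1$. Thus $Z_n\subset B_2^n$, and
the distance is at most $1/b$.

Conversely, let $\mathcal E\subset Z_n\subset\lambda\mathcal E$ for a centered
ellipsoid $\mathcal E$. The norm $h_{\mathcal E}$ obeys the parallelogram law,
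and $h_{Z_n}(e_1,0)=h_{Z_n}(0,1)=1$. Therefore, for all $s$,
\[
 \varphi(s)^2
 \ge\frac{h_{\mathcal E}(e_1,s)^2+h_{\mathcal E}(e_1,-s)^2}{2}
 =h_{\mathcal E}(e_1,0)^2+s^2h_{\mathcal E}(0,1)^2
 \ge\frac{1+s^2}{\lambda^2}.
\]
This shows that $\lambda\ge1/b$.

To estimate $b$, take $s=\sqrt{\pi/2}$. Taylor's formula with
$\varphi''(v)=\frac2\pi e^{-v^2/\pi}$ gives
\[
 \varphi(s)=1+\int_0^1(1-v)e^{-v^2/2}\dd v
 \le1+\int_0^1(1-v)\Bigl(1-\frac{v^2}2+\frac{v^4}8\Bigr)\dd v
 =\frac{117}{80}.
\]
Since $\pi>3.12$, we have $\sqrt{1+s^2}>8/5$. Hence $1/b>128/117>1.09$.
\end{proof}

\section{The infinite-dimensional example}\label{sec:infinite}

We use the space of \cite[Section~6]{RZ}. The embedding of its dual can be
read off from \eqref{eq:polar}.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Realize $T,\gamma_1,\gamma_2,\dots$ as independent random variables on
$[0,1]$. For $x\in\ell_2$, the series $W_x=\sum_jx_j\gamma_j$ converges in $L_2$
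and is distributed as $|x|\gamma$. Let $X$ be $\ell_2\oplus\R$ with the norm
\[
 \|(x,t)\|_X=h_{Z_2}(|x|,t)=\|W_x+t\|_{L_1}.
\]
By Theorem~\ref{thm:BM}, this norm is equivalent to $(|x|^2+t^2)^{1/2}$. It is
not Hilbertian, because $Z_2$ is not an ellipse. By \eqref{eq:polar}, the dual
norm is
\[
 \|(y,s)\|_{X^*}=\sup\{r|y|+ts:\ h_{Z_2}(r,t)\le1\}
 =h_{Z_2^\circ}(|y|,s)=\|W_y+Ts\|_{L_1}.
\]
So $(x,t)\mapsto W_x+t$ and $(y,s)\mapsto W_y+Ts$ are the required linear
isometries.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{A remark on other exponents}

Section~\ref{sec:polar} uses nothing about $p$ except that $1\le p\le2$. Hence
$\{(x,t):\E|x|^p+t^2\le1\}$ is the polar of a zonoid for every random exponent
with values in $[1,2]$. For $p\equiv2$ this zonoid is the ball. For $p\equiv1$
its support function is $|x|/2+\sqrt{|x|^2/4+t^2}$, so it is a linear image of
the barrel $B_2^n+B_2^{n-1}$ studied in \cite{Lonke97}. The particular law in
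Lemma~\ref{lem:equation} is what ensures that the body itself is a zonoid too.

\subsection{A remark on the second derivative}

Differentiating \eqref{eq:w} gives $\psi''(\sqrt u)=-2w'(u)$. Thus
Lemma~\ref{lem:CM} also shows that $u\mapsto\psi''(\sqrt u)$ is completely
monotone. Up to scaling, this is the main analytic result of Ryabogin and
Zvavitch \cite[Theorem~4.2]{RZ}.

\end{document}
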